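\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{constr}[thm]{Construction}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\crys}{\mathrm{crys}}
\newcommand{\dR}{\mathrm{dR}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}

\title{Artin--Mumford torsion on Fano varieties in characteristic two}
\author{Claude}
\date{Autonomous unpublished manuscript}
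\subjclass[2020]{14J45, 14F22, 14F30, 14G17}
\keywords{Fano varieties, Brauer groups, crystalline cohomology, Frobenius splitting}

\begin{document}

\begin{abstract}
In every even dimension at least four, we exhibit a smooth Fano variety of Picard number one in characteristic $2$ whose Brauer group is $\Z/2$ and whose third crystalline cohomology is a nonzero torsion module. These varieties lift to the Witt vectors and are Frobenius split. They violate Hodge symmetry, and their Hodge numbers differ from those of their lifts.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
We fix an algebraically closed field $k$ of characteristic $p>0$ and write $W$ for its ring of Witt vectors. A \emph{Fano variety} is a smooth projective variety with ample anticanonical bundle.

Artin and Mumford \cite{AM} showed that torsion in $H^3(X,\Z)$ obstructs the stable rationality of a smooth complex projective variety $X$. For a Fano variety this torsion is the \emph{Brauer group}. Beauville asked whether it can be nonzero, and Ottem and Rennemo \cite{OR} answered with examples of every even dimension at least $4$, all with Brauer group $\Z/2$.

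In characteristic $p$, the $p$-primary counterpart of this invariant is the torsion of $H^3_{\crys}(X/W)$. It was used as an obstruction to stable rationality in \cite{AV} and \cite{AA}, and Pagano and Valloni \cite{PV} proved that it is a birational invariant. Beauville's question therefore has a crystalline form: \emph{can a Fano variety have torsion in $H^3_{\crys}$, or $p$-torsion in its Brauer group?} Fano varieties in characteristic $p$ can be pathological \cite{WW}, so the question is of most interest for those that behave as in characteristic $0$, for instance those that lift to $W$ or are Frobenius split. Spreading out the complex examples does not answer it. This gives smooth reductions only at large primes, where the torsion has order prime to $p$.

Our main result answers the question affirmatively, with both conditions imposed.

\begin{thm}[= Proposition \ref{prop:split} + Theorem \ref{thm:brauer} + Theorem \ref{thm:crys}]\label{thm:main}
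Suppose $p=2$. For every even $d\ge 4$ there is a Fano variety $X$ of dimension $d$ over $k$ with the following properties.
\begin{enumerate}[(1)]
\item $X$ is Frobenius split, it lifts to a smooth projective $W$-scheme, and $\Pic(X)\cong\Z$.
\item $\Br(X)\cong\Z/2$.
\item $H^3_{\crys}(X/W)\cong W/2W$.
\end{enumerate}
\end{thm}

The dimension $4$ is the smallest possible, because Fano threefolds have torsion-free crystalline cohomology by Kawakami and Tanaka \cite{KT}. The torsion is also visible in the Hodge numbers $h^{i,j}=\dim H^j(X,\Omega^i_X)$.

\begin{thm}[= Theorem \ref{thm:hodge}]\label{thm:second}
The varieties of Theorem \ref{thm:main} satisfy
\[
h^{1,0}=h^{2,0}=0,\qquad h^{0,j}=0\ \ (j>0),\qquad h^{1,1}=2,\qquad h^{1,2}=1,\qquad h^{2,1}=0 .
\]
\end{thm}

\begin{cor}[= Corollary \ref{cor:final}]\label{cor:intro}
Hodge symmetry can fail for a liftable, Frobenius split Fano variety of Picard number one. Hodge numbers are not constant in smooth families of Fano varieties of Picard number one in mixed characteristic. The varieties of Theorem \ref{thm:main} are not stably rational.
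\end{cor}

The varieties are those of Ottem and Rennemo: linear sections of the double cover of the locus of quadrics of rank at most $4$. The double cover and its conic bundle of rulings were studied by Hosono and Takagi \cite{HT}, and further descriptions of the fourfold are in \cite{Ko}. What is new here is that the construction has good reduction at $2$, that the reduction is Frobenius split, and the computation of its $2$-primary invariants. The proof in \cite{OR} uses Bertini's theorem and the Lefschetz theorem of Goresky and MacPherson, neither of which is available for this purpose. We replace them by a dimension count and by a characteristic-free computation on the conic bundle. Once good reduction is known, the existence of some crystalline torsion also follows from \cite[Theorem 1.1]{BMS}. Our argument does not use that theorem, and it determines the torsion exactly. The bidegrees of the extra classes agree with Totaro's computation of the Hodge cohomology of $B\mathrm{SO}(4)$ in characteristic $2$ \cite{To}.

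Conic bundles in characteristic $2$ with nontrivial Brauer group or crystalline torsion were studied in \cite{ABBB1} and \cite{AA}. On the side of vanishing, Gounelas and Javanpeykar \cite{GJ} proved that the Picard number is constant in families of Fano varieties, and that $H^2_{\crys}$ of a Fano variety with $h^{1,0}=0$ is torsion-free. By the results above, the first statement does not extend to $h^{1,1}$ and the second does not extend to $H^3_{\crys}$. As far as we know, these are the first liftable Fano varieties, and the first Frobenius split ones, with $p$-torsion in the Brauer group. Our results concern only the prime $2$. We do not obtain such examples for odd $p$, and we do not decide whether a complex Fano variety can have a Brauer class of odd order.

\subsection*{Outline}
Section \ref{sec:prelim} contains general facts on Brauer groups and $\PP^1$-fibrations, and a vanishing lemma on the Grassmannian. In Section \ref{sec:constr} we construct the varieties over $\Z$ and prove that they are Frobenius split. In Section \ref{sec:coh} we compute the Hodge cohomology of the conic bundle in low degrees and deduce the main theorems.

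\section{Preliminaries}\label{sec:prelim}
Projective bundles parametrize lines. We write $\Br(Y)=H^2_{\text{\'et}}(Y,\GG_m)$. For a line bundle $M$ on a smooth variety $Y$, its Hodge class is $c_1(M)\in H^1(Y,\Omega^1_Y)$.

\subsection{Brauer groups and $\PP^1$-fibrations}\label{subsec:brauer}
The first lemma is a standard application of the Cartier operator.

\begin{lem}\label{lem:log}
Let $Y$ be a smooth projective variety over $k$ with $H^j(Y,\OO_Y)=0$ for $j>0$ and $H^0(Y,\Omega^1_Y)=0$. Suppose that $c_1(M_1),\dots,c_1(M_r)$ is a basis of $H^1(Y,\Omega^1_Y)$. Then $\Pic(Y)[p]=\Br(Y)[p]=0$, and $M_1,\dots,M_r$ is a basis of $\Pic(Y)/p$.
\end{lem}
\begin{proof}
We use the following exact sequences of \'etale sheaves \cite[Chapter 0, \S2]{Il}. Here $Z^1$ and $B^1\cong\OO_Y/\OO_Y^p$ are the sheaves of closed and exact $1$-forms, $\iota$ is the inclusion and $C$ is the Cartier operator:
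\begin{gather*}
0\to\GG_m\xrightarrow{p}\GG_m\to\Omega^1_{\log}\to0,\qquad
0\to\Omega^1_{\log}\to Z^1\xrightarrow{\iota-C}\Omega^1_Y\to0,\\
0\to B^1\to Z^1\xrightarrow{C}\Omega^1_Y\to0 .
\end{gather*}
The first gives $\Pic(Y)[p]=H^0(\Omega^1_{\log})=0$ and
\begin{equation}\label{eq:kummer}
0\to\Pic(Y)/p\to H^1(\Omega^1_{\log})\to\Br(Y)[p]\to0 .
\end{equation}
Frobenius is bijective on $H^*(Y,\OO_Y)=k$, so $B^1$ has no cohomology and $C\colon H^1(Z^1)\to H^1(\Omega^1_Y)$ is bijective. The second sequence then identifies $H^1(\Omega^1_{\log})$ with the fixed points of the $p$-linear endomorphism $\iota C^{-1}$ of $H^1(\Omega^1_Y)$. Fixed vectors that are independent over $\mathbb{F}_p$ are independent over $k$. Hence $\dim_{\mathbb{F}_p}H^1(\Omega^1_{\log})\le r$. The classes of the $M_i$ are independent in this group, so they form a basis. We conclude by \eqref{eq:kummer}.
\end{proof}

\begin{lem}\label{lem:fib}
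Let $\pi\colon U\to X$ be a smooth morphism of smooth projective varieties whose geometric fibers are $\PP^1$. Let $\deg$ denote the degree on a fiber.
\begin{enumerate}[(1)]
\item The sequence $0\to\Pic(X)\to\Pic(U)\xrightarrow{\deg}\Z\to\Br(X)\to\Br(U)$ is exact.
\item We have $H^0(X,\Omega^1_X)=H^0(U,\Omega^1_U)$ and an exact sequence
\[
0\to H^1(X,\Omega^1_X)\to H^1(U,\Omega^1_U)\xrightarrow{\ e\ }k\to H^2(X,\Omega^1_X)\to H^2(U,\Omega^1_U),
\]
in which $e(c_1(M))$ is the image of $\deg M$ in $k$.
\item The map $H^j(X,\Omega^2_X)\to H^j(U,\Omega^2_U)$ is injective for $j\le1$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (1) is the five-term sequence of the Leray spectral sequence for $\GG_m$, since $\pi_*\GG_m=\GG_m$ and $R^1\pi_*\GG_m=\Z$. For (2) and (3), use $R\pi_*\OO_U=\OO_X$ and $R\pi_*\Omega^1_\pi=\OO_X[-1]$ in the sequences
\[
0\to\pi^*\Omega^i_X\to\Omega^i_U\to\pi^*\Omega^{i-1}_X\otimes\Omega^1_\pi\to0\qquad(i=1,2).
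\]
The value of $e$ is computed by restriction to a fiber.
\end{proof}

\subsection{Vanishing on the Grassmannian}\label{subsec:grass}
Let $V$ be a vector space of dimension $n\ge5$, and let $Q=\Sym^2V^\vee$ be the space of quadratic forms on $V$. Put $\Gr=\Gr(2,V^\vee)$, with tautological subbundle $S$, tangent bundle $T$ and Pl\"ucker bundle $\OO(1)=\det S^\vee$. Its dimension is $g=2n-4\ge6$ and $\omega_{\Gr}=\OO(-n)$. In every characteristic $H^j(\Gr,\Omega^i)=0$ for $i\ne j$, and $c_1(\OO(1))$ spans $H^1(\Gr,\Omega^1)$; see \cite[II.6.18]{Ja}.

Let $\EE=S\cdot V^\vee\subset Q\otimes\OO$ be the bundle of quadratic forms in the ideal generated by $S$. The Koszul relation gives
\begin{equation}\label{eq:E}
0\to\Lambda^2S\to S\otimes V^\vee\to\EE\to0 .
\end{equation}
Thus $\EE$ has rank $c:=2n-1$ and determinant $\OO(1-n)$. These definitions make sense over $\Z$.

A representation $R$ of $\GL_2$ defines a bundle $R(S)$. We normalize weights so that $S$ itself has the weights $(1,0)$ and $(0,1)$.

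\begin{lem}\label{lem:weights}
Suppose that every weight $(a,b)$ of $R$ satisfies $a,b\le n-2$ and $|a-b|\le m$. Then $H^i(\Gr,R(S))=0$ for $i>m/2$.
\end{lem}
\begin{proof}
We argue by induction on $m$. Let $f\colon\PP(S)\to\Gr$ be the projection, $\ell_1\subset f^*S$ the tautological line and $\ell_2=f^*S/\ell_1$. The bundle $f^*R(S)$ has the same cohomology as $R(S)$, and it is filtered by the line bundles $M=\ell_1^a\otimes\ell_2^b$ given by the weights. It suffices to treat each $M$.

Suppose $a\le b$. If $b\le0$, then $M$ is globally generated and has no higher cohomology by Kempf's vanishing theorem \cite[II.4.5]{Ja}. If $b\ge1$, then $M$ restricts to $\OO(-b)$ on the fibers $\PP^{n-2}$ of $\PP(S)\to\PP(V^\vee)$, so it is acyclic.

If $a=b+1$, then $Rf_*M=0$. If $a\ge b+2$, then $Rf_*M=R'(S)[-1]$, where
\[
R'(S)=(\Sym^{a-b-2}S^\vee)^\vee\otimes(\det S)^{b+1}.
\]
The weights of $R'$ have entries between $b+1$ and $a-1$. The induction hypothesis applies to $R'$ with $m-2$ in place of $m$.
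\end{proof}

\begin{dfn}\label{dfn:C}
For $w\in\frac12\Z$ and $u\in\Z$, let $\CC(w,u)$ be the smallest class of objects of $D^b(\Gr)$ that is closed under extensions and contains $R(S)[-s]$ whenever all weights $(a,b)$ of $R$ satisfy $a,b\le u$ and $s+|a-b|/2\le w$.
\end{dfn}

These classes increase with $w$ and $u$, and $\CC(w,u)\otimes\CC(w',u')\subset\CC(w+w',u+u')$. Twisting by $\OO(-1)$ adds $(1,1)$ to each weight. As $n-2\ge3$, Lemma \ref{lem:weights} gives
\begin{equation}\label{eq:van}
H^i(\Gr,B(-1))=0\qquad\text{for }B\in\CC(w,2)\text{ and }i>w .
\end{equation}

\begin{lem}\label{lem:classes}
We have $\EE,T\in\CC(\frac12,1)$ and $\Lambda^2\EE,\Lambda^2T\in\CC(1,2)$. Moreover $\Sym^i\EE^\vee\in\CC(i,0)$ for $0\le i\le2$.
\end{lem}
\begin{proof}
The statements for $\EE$, $\EE^\vee$ and $T$ follow from \eqref{eq:E}, its dual, and the sequence
\[
0\to S^\vee\otimes S\to S^\vee\otimes V^\vee\to T\to0 .
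\]
For an exact sequence $0\to A\to B\to D\to0$ of bundles, $\Lambda^2B$ has a filtration with pieces $\Lambda^2A$, $A\otimes D$ and $\Lambda^2D$. The same holds for $\Sym^2$. So $\Lambda^2D$ is an iterated extension of $\Lambda^2B$, $\Lambda^2A[1]$ and $(A\otimes D)[1]$. For $D=\EE$ and for $D=T$, these three objects lie in $\CC(1,2)$. In the same way, $\Sym^2\EE^\vee$ is an iterated extension of $\Sym^2(S^\vee\otimes V)$, $\EE^\vee(1)[-1]$ and $\OO(2)[-1]$, all of which lie in $\CC(2,0)$.
\end{proof}

\section{Linear sections of double symmetroids}\label{sec:constr}
\subsection{Construction over the integers}\label{subsec:constr}
In this subsection the ground field is algebraically closed of any characteristic.

\begin{dfn}\label{dfn:adm}
A subspace $\Lambda\subset Q$ of codimension $c=2n-1$ is \emph{admissible} if the following hold.
\begin{enumerate}[(a)]
\item No nonzero element of $\Lambda$ is a product of two linear forms.
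\item If $R\subset V^\vee$ has dimension $3$ or $4$ and $\Lambda\cap\Sym^2R\ne0$, then $\Lambda+R\cdot V^\vee=Q$.
\end{enumerate}
\end{dfn}

\begin{lem}\label{lem:adm}
The admissible subspaces form an open subscheme $\mathcal{P}$ of the Grassmannian of codimension $c$ subspaces of $Q$ over $\Z$. It meets every fiber over $\operatorname{Spec}\Z$.
\end{lem}
\begin{proof}
Each condition fails on the image of a proper incidence scheme, so $\mathcal{P}$ is open. Products of linear forms fill a locus of dimension $2n-2<c$ in $\PP(Q)$. Hence a general $\Lambda$ satisfies (a).

For (b), fix $r\in\{3,4\}$ and put $t=r(n-r)+\binom{r+1}{2}$. Then $\dim R\cdot V^\vee=t>c$ whenever $\dim R=r$. The pairs $(R,[q])$ with $[q]\in\PP(\Sym^2R)$ form a variety of dimension $t-1$. Fix such a pair and write $\Lambda=\ker\varphi$, where $\varphi$ is a linear map from $Q$ to a space of dimension $c$. The condition $\varphi(q)=0$ has codimension $c$. The further condition that $\varphi$ is not surjective on $R\cdot V^\vee/\langle q\rangle$ has codimension $(t-1)-c+1$. The total codimension $t$ exceeds the dimension of the space of pairs, so a general $\varphi$ satisfies (b).
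\end{proof}

\begin{constr}[cf.\ {\cite[\S2]{OR}}]\label{constr:X}
Let $\Lambda$ be admissible. Let $E$ and $F$ be $2$-dimensional vector spaces with fixed bases. We regard $2\times2$ matrices with entries in $V^\vee$ as linear maps $V\to\operatorname{Hom}(E,F)$, and set
\[
Z=\{A\in\operatorname{Mat}_2(V^\vee)\mid\det A\in\Lambda\setminus\{0\}\},
\]
with its natural scheme structure. The group $G=(\GL(E)\times\GL(F))/\GG_m$ acts on $Z$. Let $B\subset G$ be the stabilizer of the first coordinate line $e\subset E$. We define
\[
X=[Z/G],\qquad U=[Z/B],\qquad \pi\colon U\to X .
\]
The morphism $\pi$ is smooth and proper, with fibers $\PP(E)$. The determinant gives a morphism $\delta\colon X\to\PP(\Lambda)$.

Let $\rho\colon P=\PP(\EE)\to\Gr$ be the projection. We write $H$ for the pull-back of the hyperplane class of $\PP(Q)$ to $P$, $U$ or $X$, and $h$ for the pull-back of the Pl\"ucker class.
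\end{constr}

\begin{prop}\label{prop:X}
With this notation, the following hold.
\begin{enumerate}[(1)]
\item $U$ is smooth of dimension $2n-5$. It is isomorphic to the zero scheme in $P$ of the map $\OO(-H)\to(Q/\Lambda)\otimes\OO$.
\item $X$ is a Fano variety of dimension $2n-6$ with $-K_X=H$. On the fibers of $\pi$ we have $\deg H=0$ and $\deg h=2$.
\item $H^j(X,\OO_X)=H^j(U,\OO_U)=0$ for $j>0$.
\item The varieties $X$ are the geometric fibers of a smooth projective family over $\mathcal{P}$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $A\in Z$ and let $R\subset V^\vee$ be the span of its entries. By (a), the form $\det A$ is irreducible, so $\dim R\in\{3,4\}$. The image of the differential of $\det$ at $A$ is $R\cdot V^\vee$. By (b), $Z$ is smooth of dimension $4n-c$.

Suppose that $\psi A=A\phi$ with $\phi\in\operatorname{End}E$ and $\psi\in\operatorname{End}F$. Since $A(v)$ is invertible for some $v$, the maps $\phi$ and $\psi$ are conjugate. If they are not scalar, we may subtract an eigenvalue and assume that both have rank one. Then $A$ maps $\ker\phi$ into $\ker\psi$. So $A$ is triangular in suitable bases and $\det A$ is reducible, a contradiction. The equation $\psi A=A\phi$ is linear, so the stabilizer of $A$ in $G$ is trivial as a group scheme. Hence $X$ and $U$ are smooth algebraic spaces, of dimensions $4n-c-7$ and $4n-c-6$.

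The entries $x_1,x_2$ of the first column of $A$ are independent, because $\det A$ is irreducible. So $A\mapsto(\langle x_1,x_2\rangle,[\det A])$ maps $Z$ to the zero scheme in (1). Conversely, take a point $(S,[q])$ of this zero scheme with values in a local ring, and choose a basis $x_1,x_2$ of $S$. By \eqref{eq:E} we can write $q=x_1y_2-x_2y_1$, and $(y_1,y_2)$ is unique up to adding a multiple of $(x_1,x_2)$. The choices of the basis, of the representative $q$ and of $(y_1,y_2)$ are permuted simply transitively by $B$. Thus $Z$ is a $B$-torsor over the zero scheme. This proves (1), and shows that $U$ is projective.

The space $U\times_XU$ is proper over $U$, so the map $U\times_XU\to U\times U$ is proper. This map is the base change of the diagonal of $X$ along a smooth surjection. Hence $X$ is separated, and it is proper because $U$ surjects onto it.

We show that $\delta$ is finite. A form $q=\det A$ defines a cone over a smooth conic or a smooth quadric surface in $\PP(R^\vee)$. So $R$ is determined by $q$, as the annihilator of the vertex. By the previous description of $U$, any $S$ with $q\in S\cdot V^\vee$ lies in $R$. It defines a point of the conic or a line on the surface. The fibers of $U\to\PP(\Lambda)$ therefore have dimension at most one, and those of $\delta$ are finite. Hence $\delta$ is finite, $X$ is a projective scheme and $H$ is ample on it.

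Since $U$ has codimension $c$ in $P$, its Koszul complex is a resolution of $\OO_U$. We have $R\rho_*\OO(-mH)=0$ for $0<m<c$, and $R\rho_*\OO(-cH)=\det\EE[1-c]$. The bundle $\det\EE=\OO(1-n)$ is acyclic, being Serre dual to $\OO(-1)$. Hence $H^*(U,\OO_U)=H^*(\Gr,\OO)$. This proves (3), and shows that $U$ and $X$ are nonempty and connected.

We have $K_P=-cH+(n-1)h-nh$, so $K_U=-h$ by adjunction. In terms of $B$-equivariant bundles on $Z$,
\[
S=e\otimes F^\vee,\qquad \OO(-H)=\det E\otimes\det F^\vee,\qquad T_\pi=e^{-2}\otimes\det E .
\]
So $\deg h=2$ and $T_\pi=\OO(h-H)$. Therefore $\pi^*K_X=-h+(h-H)=-H$, which proves (2).

Finally, apply the construction to the universal subspace over $\mathcal{P}$. The Jacobian criterion, the triviality of stabilizers and the finiteness of the fibers of $\delta$ are checked on geometric fibers. The torsor argument and the proof of properness hold over any base. This proves (4).
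\end{proof}

Over $\mathbb{C}$, the group $G$ acting on $\operatorname{Hom}(E,F)$ is the identity component of the orthogonal similitude group of the determinant. So for general $\Lambda$ the variety $X$ is the linear section $X_{n,2n-1}$ of \cite[\S2]{OR}. We use the following result only for its prime-to-$p$ part and for the Betti numbers.

\begin{thm}[{\cite[\S3]{OR}}]\label{thm:OR}
For $n\ge5$ and general $\Lambda$ over $\mathbb{C}$, the groups $H^1(X,\Z)$, $H^2(X,\Z)$ and $H^3(X,\Z)$ are $0$, $\Z$ and $\Z/2$, respectively.
\end{thm}

\subsection{Frobenius splitting}\label{subsec:split}
We return to the field $k$. On a smooth projective variety $Y$, a section $\sigma$ of $\omega_Y^{-1}$ defines a map
\[
F_*\OO_Y\to\OO_Y,\qquad f\mapsto\tau(\sigma^{p-1}f),
\]
where $\tau$ is the trace of Frobenius \cite[\S1.3]{BK}. Up to a scalar, it is a splitting if and only if the constant $\tau(\sigma^{p-1})$ is nonzero. We then say that $\sigma$ \emph{splits} $Y$. This is an open condition on $\sigma$, and it can be tested on a dense open subset of $Y$. If locally $\sigma=st$, then $\tau(\sigma^{p-1}sf)=s\,\tau(t^{p-1}f)$, so the map preserves the ideal $(s)$.

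\begin{prop}\label{prop:split}
Let $\Lambda\subset Q$ be general. Then $X$ is Frobenius split and lifts to a smooth projective $W$-scheme with Fano fibers.
\end{prop}
\begin{proof}
Since $\mathcal{P}$ is smooth over $\Z$, the point $\Lambda$ lifts to $W$. Proposition \ref{prop:X} then gives the lift of $X$.

Fix a basis $v_1,\dots,v_n$ of $V$, and let $\Delta_{i,j}$ be the Pl\"ucker coordinates on $\Gr$. For a linear map $\varphi=(\varphi_1,\dots,\varphi_c)\colon Q\to k^c$, put
\[
\sigma_\varphi=\det(\varphi|_{\EE})\cdot\Delta_{n,1}\in H^0(\Gr,\OO(n)).
\]
We claim that $\sigma_\varphi$ splits $\Gr$ for general $\varphi$. It is enough to find one such $\varphi$.

Let $\Gamma\subset\PP(V)$ be the chain of the $n-1$ lines $\langle v_i,v_{i+1}\rangle$. Then $H^0(\Gamma,\OO(1))=V^\vee$ and $h^0(\Gamma,\OO(2))=c$. Let $\varphi$ be the restriction to $\Gamma$. A pencil $S$ has a base point on $\Gamma$ if and only if some $\Delta_{i,i+1}$ vanishes at $S$, and then $\varphi|_{\EE}$ is not surjective at $S$. If there is no base point, the sequence
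\[
0\to\OO_\Gamma\to S\otimes\OO_\Gamma(1)\to\OO_\Gamma(2)\to0
\]
and the vanishing of $H^1(\OO_\Gamma)$ show that it is surjective. Comparing degrees, we find that $\sigma_\varphi$ is a nonzero multiple of $\Delta_{1,2}\Delta_{2,3}\cdots\Delta_{n-1,n}\Delta_{n,1}$.

This section is known to split $\Gr$ \cite{KLS}, and the check is short. On the chart $\Delta_{1,2}=1$ it equals
\[
\pm a_3b_n\prod_{i=3}^{n-1}(a_ib_{i+1}-a_{i+1}b_i).
\]
Give $a_i$ weight $i$ and $b_i$ weight $0$. The term of highest weight is $\pm\prod_{i=3}^na_ib_i$. So $\prod(a_ib_i)^{p-1}$ has nonzero coefficient in the $(p-1)$-st power. This proves the claim.

Now take $\varphi$ general, put $\Lambda=\ker\varphi$, and consider
\[
\sigma=\varphi_1\cdots\varphi_c\,\Delta_{n,1}\in H^0(P,\OO(cH+h))=H^0(P,\omega_P^{-1}).
\]
Over the open set $\Gr^\circ$ where $\det(\varphi|_{\EE})\neq0$, the map $\varphi$ identifies $P$ with $\Gr^\circ\times\PP^{c-1}$. It identifies $\sigma$ with the exterior product of $\sigma_\varphi$ and the product of the homogeneous coordinates. Both factors split, so $\sigma$ splits $P$. The splitting preserves the ideal of each $\varphi_i$, and hence the ideal of $U$. Thus $U$ is Frobenius split, and so is $X$ because $\pi_*\OO_U=\OO_X$.
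\end{proof}

\section{Cohomology of the linear sections}\label{sec:coh}
From now on $\Lambda$ is general, so that it is admissible and Proposition \ref{prop:split} holds. Kodaira vanishing holds on smooth Frobenius split varieties \cite[Theorem 1.2.9]{BK}. As $\dim X\ge4$, we get
\begin{equation}\label{eq:kodaira}
H^j(U,\OO(-aH))=H^j(X,\OO(-aH))=0\qquad(a\ge1,\ j\le3).
\end{equation}

\subsection{Hodge cohomology of the conic bundle}\label{subsec:U}
We omit pull-backs and restrictions from the notation.

\begin{lem}\label{lem:koszul}
Let $N\in\CC(w,2)$ be a vector bundle, let $a\in\{0,1,2\}$ and let $j\le4-a-\lfloor w\rfloor$. If $a>0$, then $H^j(U,N^\vee(-aH))=0$. If $a=0$, then $H^j(\Gr,N^\vee)\to H^j(U,N^\vee)$ is an isomorphism.
\end{lem}
\begin{proof}
The $m$-th term of the Koszul resolution of $N^\vee(-aH)|_U$ is a sum of copies of $N^\vee(-(a+m)H)$, for $0\le m\le c$. It has no cohomology if $0<a+m<c$. If $a=m=0$, its cohomology is $H^*(\Gr,N^\vee)$.

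In the remaining cases $a+m=c+i$ with $0\le i\le a$, and
\[
R\rho_*\OO(-(c+i)H)=(\Sym^i\EE^\vee)^\vee\otimes\OO(1-n)[1-c].
\]
Such a term contributes to degree $j$ through its cohomology in degree $j+m$. By Serre duality on $\Gr$, this group is dual to a sum of copies of
\[
H^{g-j-1+a-i}\bigl(\Gr,N\otimes\Sym^i\EE^\vee\otimes\OO(-1)\bigr).
\]
By Lemma \ref{lem:classes}, $N\otimes\Sym^i\EE^\vee\in\CC(w+i,2)$. Since $g\ge6$, we have
\[
g-j-1+a-i\ \ge\ \lfloor w\rfloor+1+2a-i\ >\ w+i .
\]
So the group vanishes by \eqref{eq:van}. The same holds with $j-1$ in place of $j$, and the lemma follows.
\end{proof}

\begin{prop}\label{prop:U}
The following hold.
\begin{enumerate}[(1)]
\item $H^0(U,\Omega^1_U)=H^2(U,\Omega^1_U)=0$, and $c_1(h),c_1(H)$ is a basis of $H^1(U,\Omega^1_U)$.
\item $H^0(U,\Omega^2_U)=H^1(U,\Omega^2_U)=0$.
\end{enumerate}
\end{prop}
\begin{proof}
We use the following exact sequences on $U$:
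\begin{align}
&0\to\OO(-H)^{\oplus c}\to\Omega^1_P\to\Omega^1_U\to0,\label{eq:conormal}\\
&0\to\Omega^1_{\Gr}\to\Omega^1_P\to\Omega^1_\rho\to0,\label{eq:relative}\\
&0\to\Omega^1_\rho\to\EE^\vee(-H)\to\OO\to0.\label{eq:euler}
\end{align}
All cohomology below is taken on $U$. Lemmas \ref{lem:classes} and \ref{lem:koszul} show that $H^j(\Omega^i_{\Gr})$ agrees with the corresponding group on $\Gr$ for $i\le2$ and $j\le3$. They also give the following vanishing ranges.
\[
\begin{array}{c|ccccc}
\text{bundle}&\EE^\vee(-H)&\Omega^1_{\Gr}(-H)&\EE^\vee(-2H)&\Omega^1_{\Gr}\otimes\EE^\vee(-H)&\Lambda^2\EE^\vee(-2H)\\ \hline
H^j=0\text{ for}&j\le3&j\le3&j\le2&j\le2&j\le1
\end{array}
\]

(1) By \eqref{eq:euler}, $H^j(\Omega^1_\rho)\cong H^{j-1}(\OO)$ for $j\le3$. This is nonzero only for $j=1$. There it is spanned by the class of the Euler sequence, which is the image of $c_1(H)$ up to sign. By \eqref{eq:relative}, $H^0(\Omega^1_P)=H^2(\Omega^1_P)=0$, and $H^1(\Omega^1_P)$ has the basis $c_1(h),c_1(H)$. By \eqref{eq:conormal} and \eqref{eq:kodaira}, $H^j(\Omega^1_P)\cong H^j(\Omega^1_U)$ for $j\le2$.

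(2) Twist \eqref{eq:euler} and \eqref{eq:relative} by $-H$. The table and \eqref{eq:kodaira} give $H^j(\Omega^1_P(-H))=0$ for $j\le2$. Twisting \eqref{eq:conormal} and using \eqref{eq:kodaira} again, we get
\begin{equation}\label{eq:twist}
H^j(\Omega^1_U(-H))=0\qquad(j\le2).
\end{equation}

The bundle $\Omega^2_P$ is filtered by $\Omega^2_{\Gr}$, $\Omega^1_{\Gr}\otimes\Omega^1_\rho$ and $\Omega^2_\rho$. The first piece has $H^0=H^1=0$. The other two sit in the sequences
\[
0\to\Omega^1_{\Gr}\otimes\Omega^1_\rho\to\Omega^1_{\Gr}\otimes\EE^\vee(-H)\to\Omega^1_{\Gr}\to0,\qquad
0\to\Omega^2_\rho\to\Lambda^2\EE^\vee(-2H)\to\Omega^1_\rho\to0 .
\]
The middle terms have $H^0=H^1=0$ by the table, and the right-hand terms have $H^0=0$. Hence $H^0(\Omega^2_P)=H^1(\Omega^2_P)=0$.

By \eqref{eq:conormal}, the kernel of $\Omega^2_P\to\Omega^2_U$ is an extension of $\Omega^1_U(-H)^{\oplus c}$ by a sum of copies of $\OO(-2H)$. By \eqref{eq:twist} and \eqref{eq:kodaira}, it has no cohomology in degrees at most $2$. This proves (2).
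\end{proof}

\subsection{The Brauer group and crystalline cohomology}\label{subsec:main}
The scheme $\mathcal{P}$ is irreducible, and the family of Proposition \ref{prop:X}(4) is smooth and proper. By base change and Theorem \ref{thm:OR}, for each prime $\ell\ne p$ we have
\begin{equation}\label{eq:ladic}
H^1(X,\Z_\ell)=0,\qquad H^2(X,\Z_\ell)\cong\Z_\ell,\qquad H^3(X,\Z_\ell)\cong\Z_\ell/2\Z_\ell .
\end{equation}
For the same reason, the generic fiber of the lift of $X$ has $b_2=1$ and $b_3=0$.

\begin{thm}\label{thm:brauer}
In every characteristic $p>0$ we have $\Pic(X)\cong\Z$ and $\Br(X)\cong\Z/2$.
\end{thm}
\begin{proof}
By Propositions \ref{prop:X} and \ref{prop:U}, Lemma \ref{lem:log} applies to $U$. So $\Pic(U)[p]=\Br(U)[p]=0$, and
\begin{equation}\label{eq:pic}
\Pic(U)=\Z h+\Z H+p\Pic(U).
\end{equation}
Since $H^1(X,\OO_X)=0$, the group $\Pic(X)$ is finitely generated. It has no $p$-torsion because it injects into $\Pic(U)$. By \eqref{eq:ladic}, it has no other torsion and its rank is at most one. Thus $\Pic(X)\cong\Z$.

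The Picard number equals $b_2$. So for $\ell\ne p$ the $\ell$-primary part of $\Br(X)$ is the torsion of $H^3(X,\Z_\ell(1))$, by the Kummer sequence. This is $\Z_\ell/2\Z_\ell$.

By Lemma \ref{lem:fib}(1) and $\Br(U)[p]=0$, the $p$-primary part of $\Br(X)$ is that of the cokernel of $\deg\colon\Pic(U)\to\Z$. Since $\deg h=2$, it is zero for odd $p$. If $p=2$, then \eqref{eq:pic} shows that every line bundle on $U$ has even degree, so the cokernel is $\Z/2$.
\end{proof}

In particular, for $p=2$ the nonzero Brauer class is the class of the conic bundle $\pi$.

\begin{thm}\label{thm:hodge}
We have $h^{1,0}(X)=h^{2,0}(X)=h^{2,1}(X)=0$ and $h^{0,j}(X)=0$ for $j>0$. Moreover,
\[
(h^{1,1}(X),h^{1,2}(X))=
\begin{cases}
(2,1)&\text{if }p=2,\\
(1,0)&\text{if }p\text{ is odd.}
\end{cases}
\]
\end{thm}
\begin{proof}
The vanishing statements follow from Propositions \ref{prop:X}(3) and \ref{prop:U}, together with Lemma \ref{lem:fib}. These also give an exact sequence
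\[
0\to H^1(X,\Omega^1_X)\to k\,c_1(h)\oplus k\,c_1(H)\xrightarrow{\ e\ }k\to H^2(X,\Omega^1_X)\to0,
\]
with $e(c_1(h))=2$ and $e(c_1(H))=0$. The map $e$ is zero if $p=2$ and surjective otherwise.
\end{proof}

\begin{thm}\label{thm:crys}
If $p=2$, then $H^2_{\crys}(X/W)\cong W$ and $H^3_{\crys}(X/W)\cong W/2W$.
\end{thm}
\begin{proof}
For $Y=X$ and $Y=U$ we use the universal coefficient sequences \cite[\S7]{BO}
\begin{equation}\label{eq:uct}
0\to H^i_{\crys}(Y/W)/2\to H^i_{\dR}(Y)\to H^{i+1}_{\crys}(Y/W)[2]\to0 .
\end{equation}
We also use the Hodge-to-de Rham spectral sequence. For both varieties, its $E_1$-page is zero in total degree $1$. In total degree $2$ it consists only of $E_1^{1,1}\cong k^2$.

On $U$, the term $E_1^{1,1}$ is spanned by Chern classes of line bundles, which lift to de Rham and crystalline cohomology. So all differentials out of it vanish, and the first map in \eqref{eq:uct} is surjective for $i=2$. Hence $H^3_{\crys}(U/W)$ is torsion-free.

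On $X$, the differential $d_1$ out of $E_1^{1,1}$ is zero because $h^{2,1}=0$. Since $h^{2,0}=0$ for both varieties, the target $E_2^{3,0}$ of $d_2$ is in both cases the space of closed global $3$-forms. Pull-back by the smooth surjection $\pi$ is injective on it. As $d_2$ vanishes on $U$, it vanishes on $X$. Thus $H^1_{\dR}(X)=0$ and $\dim H^2_{\dR}(X)=2$.

The ranks of the crystalline cohomology groups of $X$ are the Betti numbers of the generic fiber of its lift \cite[\S7]{BO}. So \eqref{eq:uct} with $i=1$ gives $H^2_{\crys}(X/W)\cong W$. With $i=2$ it gives $H^3_{\crys}(X/W)[2]\cong k$.

Since $b_3=0$, every $x\in H^3_{\crys}(X/W)$ is torsion, and therefore $\pi^*x=0$. The projection formula \cite{Be} gives
\[
2x=\pi_*\bigl(c_1^{\crys}(h)\cup\pi^*x\bigr)=0 .
\]
Hence $H^3_{\crys}(X/W)\cong k=W/2W$.
\end{proof}

Taking $n=d/2+3$ proves Theorems \ref{thm:main} and \ref{thm:second}.

\begin{cor}\label{cor:final}
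Let $p=2$ and let $\mathcal{X}$ be the lift of $X$ given by Proposition \ref{prop:split}.
\begin{enumerate}[(1)]
\item We have $h^{1,2}(X)\ne h^{2,1}(X)$, and $h^{1,1}(X)$ exceeds the Picard number.
\item Both $h^{1,1}$ and $h^{1,2}$ jump in the smooth family $\mathcal{X}\to\operatorname{Spec}W$ of Fano varieties of Picard number one.
\item $X$ is not universally $\mathrm{CH}_0$-trivial. In particular, it is not stably rational.
\end{enumerate}
\end{cor}
\begin{proof}
Part (1) follows from Theorems \ref{thm:brauer} and \ref{thm:hodge}. The generic fiber of $\mathcal{X}$ has $b_2=1$ and $b_3=0$, so it has Picard number one, $h^{1,1}=1$ and $h^{1,2}=0$. This gives (2). By \cite{ABBB2}, a smooth proper universally $\mathrm{CH}_0$-trivial variety over an algebraically closed field of any characteristic has trivial Brauer group. The Brauer group is also a stable birational invariant of smooth projective varieties \cite{CTS}. So (3) follows from Theorem \ref{thm:brauer}.
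\end{proof}

\end{document}
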